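\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hp}{\mathcal{H}_{p}(E)}
\newcommand{\hi}{\mathcal{H}_{\infty}(E)}
\newcommand{\hpr}{\mathcal{H}_{p}^{\mathrm{rad}}(E)}
\newcommand{\hir}{\mathcal{H}_{\infty}^{\mathrm{rad}}(E)}
\newcommand{\spr}{S_{p}^{\mathrm{rad}}(E)}
\newcommand{\srh}{\sigma^{\mathrm{rad}}_{\mathcal{H}_{p}(E)}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Rad}{Rad}

\title{A short proof of Hartman's theorem\\ for vector-valued Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Carando, Defant and Sevilla-Peris extended a theorem of Hartman to Dirichlet series with coefficients in a Banach space $E$: for $1\le p\le\infty$, the largest gap between absolute convergence and almost sure-sign convergence in $\hp$ is $1-1/\cot E$. We derive this directly from the definition of cotype, by moving vectors onto integers without large prime factors. One argument covers all $E$ and all $p$. It needs neither the Maurey--Pisier theorem nor the corresponding result for deterministic series.
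\end{abstract}

\section{Introduction}

A Dirichlet series $D=\sum a_n n^{-s}$ may converge uniformly on a half-plane on which it does not converge absolutely. By the work of Bohr \cite{Bo} and of Bohnenblust and Hille \cite{BH}, the largest difference between the two abscissas $\sigma_a(D)$ and $\sigma_u(D)$ is $1/2$. Hartman \cite{Ha} found the same value when uniform convergence is required of almost all the series
\[
D^\varepsilon=\sum \varepsilon_n a_n n^{-s}.
\]
Here and below the $\varepsilon_n$ are independent uniformly distributed signs, and $\Ex$ is the expectation over them. This note concerns the extension of Hartman's theorem obtained in \cite{CDS}.

\paragraph{Vector-valued Hardy-type Dirichlet series.}
Let $E\neq\{0\}$ be a complex Banach space. We write $p_1<p_2<\cdots$ for the primes and $\alpha(n)$ for the sequence of exponents in $n=p_1^{\alpha_1}p_2^{\alpha_2}\cdots$. For $1\le p<\infty$, a series $D$ with coefficients in $E$ belongs to $\hp$ if $\sum a_n z^{\alpha(n)}$ is the Fourier series of some $f\in L_p(\T^{\mathbb N};E)$, and its norm is that of $f$. It belongs to $\hi$ if it converges on $[\re s>0]$ to a bounded function, and then it carries the supremum norm. For finite sums, Bohr's lemma states that
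\begin{equation}\label{bohr}
\|D\|_{\hi}=\max_{z\in\T^{\mathbb N}}\Big\|\sum a_n z^{\alpha(n)}\Big\|
\end{equation}
(see \cite[Theorem~4.4.2]{QQ}; the vector case follows by applying functionals).

The space $\hpr$ consists of all $D$ such that $D^\varepsilon\in\hp$ almost surely. Put
\[
\srh(D)=\inf\Big\{\sigma\colon \sum \frac{a_n}{n^{\sigma}}\,n^{-s}\in\hpr\Big\},
\qquad
\spr=\sup_D\big(\sigma_a(D)-\srh(D)\big),
\]
where $D$ runs through the series with finite abscissas. For a finite family $(v_n)$ in a normed space let $\|(v_n)\|_{\Rad}=\Ex\|\sum\varepsilon_nv_n\|$. Finally, $\cot E\in[2,\infty]$ is the infimum of those $q\in[2,\infty)$ for which there is a constant $c$ with
\begin{equation}\label{cotype}
\Big(\sum\|v_n\|^q\Big)^{1/q}\le c\,\|(v_n)\|_{\Rad}
\quad\text{for all finite families $(v_n)$ in $E$.}
\end{equation}
Quadratic Steinhaus averages, as used in \cite{CDS}, give the same number by \eqref{contr} and \eqref{kahane} below.

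\paragraph{State of the art.}
The main theorem of Carando, Defant and Sevilla-Peris \cite[Theorem~8]{CDS} is
\begin{equation}\label{goal}
\spr=1-\frac1{\cot E},\qquad 1\le p\le\infty .
\end{equation}
They take the upper estimate from the analogous formula for deterministic series \cite{DGMP,CDS14}, which rests on multilinear cotype inequalities and polarization. Their lower estimate has two cases. In finite dimensions it comes from the Kahane--Salem--Zygmund inequality. In infinite dimensions it comes from \cite{DGMP}, and so from the deep theorem of Maurey and Pisier \cite{MP} that $\cot E$ is the infimum of all $q$ for which the identity of $E$ is $(q,1)$-summing.

Several shortcuts are known for $p<\infty$. The last remark of \cite{CDS14} avoids the Maurey--Pisier theorem in that range, \cite{DPS} reduces the deterministic upper estimate to $p=\infty$, and \cite{CMST} identifies $\hpr$ with the space of almost surely summable sequences in $E$. The hard part of \eqref{goal} is the lower estimate for $p=\infty$. We know of no earlier proof of it, for general $E$, without the Maurey--Pisier theorem.

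\paragraph{Summary.}
When \eqref{cotype} fails, there are $N$ large vectors whose signed sums are small on average. The earlier proof uses series supported on the primes. There each vector has its own variable, so the maximum in \eqref{bohr} absorbs the signs. One then needs vectors whose signed sums are \emph{all} small, and these are what Maurey and Pisier provide.

We place the vectors on integers up to $N^{1+\delta}$ whose prime factors are at most $N^{\delta}$. Now there are at most $N^\delta$ variables, and the maximum in \eqref{bohr} exceeds the average by a negligible factor (Proposition~\ref{key}). This proves \eqref{goal}, with one extremal series for all $p$ (Theorem~\ref{main}). Besides \eqref{bohr}, we use only basic facts on Rademacher sums, the Fej\'er kernel, and Chebyshev's bound $\pi(y)\ge cy/\log y$ for $y\ge2$.

Section~\ref{sharp} is not needed for \eqref{goal}. It reproves the quantitative scalar result \cite[Theorem~11]{CDS} without the Bohnenblust--Hille inequality. The results of \cite{CDS} for a fixed degree of homogeneity are not treated. The Appendix recalls a proof of Kahane's inequality.

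\section{The norm of $\boldsymbol{\hpr}$}

We need three standard facts on Rademacher sums in a Banach space. The first is the contraction principle: for a finite family,
\begin{equation}\label{contr}
\|(\lambda_nv_n)\|_{\Rad}\le 2\,\|(v_n)\|_{\Rad}\qquad(\lambda_n\in\mathbb C,\ |\lambda_n|\le1),
\end{equation}
with $1$ in place of $2$ for real $\lambda_n$. Indeed, the left side is convex on the real cube and constant on its vertices. In particular, deleting terms never increases $\|\cdot\|_{\Rad}$. The second is Kahane's inequality (see the Appendix):
\begin{equation}\label{kahane}
\Big(\Ex\Big\|\sum\varepsilon_nv_n\Big\|^r\Big)^{1/r}\le 4\sqrt r\,\|(v_n)\|_{\Rad}\qquad(r=2,4,6,\dots).
\end{equation}
For $r=2$ we round the constant up to $6$. The third is that a series $\sum\varepsilon_nv_n$ which converges in $L_1$ also converges almost surely \cite[Theorem~12.3]{DJT}.

For a finite sum $D$ put $\|D\|_{\hpr}=\Ex\|D^\varepsilon\|_{\hp}$. An integer is \emph{$y$-smooth} if it has no prime factor larger than $y$.

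\begin{proposition}\label{key}
Let $x,y\ge2$, let $D=\sum_{n\le x}a_nn^{-s}$ have coefficients in $E$, and put $R=\|(a_n)\|_{\Rad}$.
\begin{enumerate}
\item[\rm(i)] For $1\le p\le\infty$ we have $R\le2\|D\|_{\hpr}$.
\item[\rm(ii)] If $a_n=0$ unless $n$ is $y$-smooth, then $\|D\|_{\hir}\le C\sqrt{y\log x}\;R$, where $C$ is an absolute constant.
\end{enumerate}
\end{proposition}

Part (i) is the argument of \cite{CMST}. Part (ii) is the grid argument of Salem, Zygmund and Kahane \cite{Ka} (see \cite{DM} for a version with moments), with \eqref{kahane} in place of Khinchin's inequality.

\begin{proof}
Let $P(z)=\sum\varepsilon_na_nz^{\alpha(n)}$. For each fixed $z$, \eqref{contr} gives
\[
R/2\le\Ex\|P(z)\|\le2R .
\]
Integrating the left inequality in $z$ proves (i) for $p=1$, and hence for all $p$.

In (ii), $P$ depends on $k=\pi(y)\le y$ variables. Let $G\subset\T^k$ be the set of points whose coordinates are $\lceil x^2\rceil$th roots of unity, so that $|G|\le x^{3y}$. For each $z\in\T^k$ there is $w\in G$ with $|z_j-w_j|\le4/x^2$ for all $j$. Now $P$ has at most $x$ terms, each of degree at most $x$ and with a coefficient of norm at most $R$. Hence $\|P(z)-P(w)\|\le4R$.

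Let $r$ be the least even integer with $r\ge3y\log x$. Then $|G|^{1/r}\le e$, and by \eqref{bohr} and \eqref{kahane},
\[
\|D\|_{\hir}\le4R+\Ex\max_{w\in G}\|P(w)\|
\le4R+\Big(\sum_{w\in G}\Ex\|P(w)\|^r\Big)^{1/r}
\le4R+8e\sqrt r\,R .
\]
Since $r\le5y\log x$, this is (ii).
\end{proof}

\section{A consequence of the definition of $\boldsymbol{\cot E}$}

All we need to know about the geometry of $E$ for the lower estimate comes from a familiar rearrangement argument.

\begin{lemma}\label{vectors}
Let $\beta>1/\cot E$. For infinitely many $N$ there are $v_1,\dots,v_N\in E$ with $\|(v_j)\|_{\Rad}\le1$ and $\|v_j\|\ge N^{-\beta}$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that there are no such vectors for any $N\ge N_0$, and fix $q$ with $1/\beta<q<\cot E$. Take a finite family with $\|(v_j)\|_{\Rad}\le1$, ordered by decreasing norm. Its initial segments obey the same bound. So $\|v_j\|\le 1$ for all $j$, and $\|v_j\|<j^{-\beta}$ for $j\ge N_0$. Therefore
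\[
\sum_j\|v_j\|^q\le N_0+\sum_{j=1}^\infty j^{-\beta q}<\infty ,
\]
and by homogeneity \eqref{cotype} holds for this $q$. If $q\ge2$, this contradicts $q<\cot E$. If $q<2$, then $N$ copies of a unit vector give $N^{1/q}\le c\sqrt N$ for all $N$, which is false.
\end{proof}

\section{A.s.-sign convergence versus absolute convergence}

\begin{theorem}\label{main}
Let $E\ne\{0\}$ be a Banach space and $\sigma_0=1-1/\cot E$. Then $\spr=\sigma_0$ for all $1\le p\le\infty$. More precisely:
\begin{enumerate}
\item[\rm(a)] Every $D\in\hpr$ satisfies $\sigma_a(D)\le\sigma_0$.
\item[\rm(b)] There is a series $D$ with $\sigma_a(D)\ge\sigma_0$ such that, almost surely, the partial sums of $D^\varepsilon$ converge to $D^\varepsilon$ in $\hp$ for every $1\le p\le\infty$.
\end{enumerate}
\end{theorem}

Applied to the translates of an arbitrary series $D$, (a) gives $\sigma_a(D)\le\srh(D)+\sigma_0$. The series in (b) has $\srh(D)\le0$, so it must have $\srh(D)=0$ and $\sigma_a(D)=\sigma_0$. Thus (a) and (b) imply the formula, and the supremum is attained. They also show that the formula is the same if $\hpr$ is defined by almost sure convergence instead of almost sure membership.

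\subsection{The upper estimate}

\begin{proof}[Proof of (a)]
For $N\ge2$ consider the classical Riesz means
\[
T_ND=\sum_{n\le N}\Big(1-\frac{\log n}{\log N}\Big)a_nn^{-s}.
\]
They satisfy $\|T_ND\|_{\hp}\le\|D\|_{\hp}$ for $D\in\hp$. To see this, recall that the Fej\'er kernel $K(t)=(1-\cos(t\log N))/(\pi t^2\log N)$ is a probability density on $\mathbb R$ with $\int n^{-it}K(t)\,dt=(1-\log n/\log N)_+$. For $p<\infty$, comparing Fourier coefficients shows that $T_ND$ corresponds to the $K$-average of the rotations $z\mapsto f((p_j^{-it}z_j)_j)$ of $f$. For $p=\infty$ we have $T_ND(s)=\int D(s+it)K(t)\,dt$, by absolute convergence if $\re s>1$ and by analytic continuation if $\re s>0$.

Now let $D\in\hpr$ and $Z_N=\|T_ND^\varepsilon\|_{\hp}$. The random variable $\sup_NZ_N$ is almost surely finite, so it exceeds some constant $B$ with probability at most $1/144$. Each $Z_N$ is the norm of a finite Rademacher sum. As in the Paley--Zygmund argument, Cauchy--Schwarz and \eqref{kahane} give
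\[
\Ex Z_N\le B+\tfrac1{12}(\Ex Z_N^2)^{1/2}\le B+\tfrac12\Ex Z_N ,
\]
that is, $\|T_ND\|_{\hpr}\le2B$. By Proposition~\ref{key}(i), the coefficients of $T_ND$ have Rademacher norm at most $4B$. Keeping only the first $k$ of them and letting $N\to\infty$, we get
\[
\|(a_n)_{n\le k}\|_{\Rad}\le4B\qquad\text{for all }k .
\]
So $(a_n)$ is bounded and $\sigma_a(D)\le1$, which settles the case $\cot E=\infty$. If \eqref{cotype} holds for some $q<\infty$, then $\sum\|a_n\|^q<\infty$, and H\"older's inequality gives $\sigma_a(D)\le1-1/q$.
\end{proof}

\subsection{The lower estimate}

The series is a sum of random blocks, as in the scalar proof of Boas \cite{Boas}. Smooth integers also support the scalar examples of \cite{KQ,Br}. What we add is the observation that they can carry the vectors of Lemma~\ref{vectors}.

\begin{proof}[Proof of (b)]
Fix $m\in\mathbb N$. For a large integer $N$ put $y=N^{1/m}$ and $x=Ny$. A product of $m+1$ distinct primes up to $y$ is at most $x$. By Chebyshev's bound, the number of such products is
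\[
\binom{\pi(y)}{m+1}\ge c_m\Big(\frac y{\log y}\Big)^{m+1}\ge2y^m=2N
\]
when $N$ is large. Hence there are distinct $y$-smooth integers $n_1,\dots,n_N$ in $(N,x]$.

Choose such an $N=N_m$ for which Lemma~\ref{vectors}, with $\beta=1/\cot E+1/m$, provides vectors $v_1,\dots,v_N$. We take it so large that also $\log x\le4^{-m}y$ and, if $m>1$, $N_m\ge N_{m-1}^2$. Define
\[
D_m=\frac1y\sum_{j=1}^Nv_j\,n_j^{-s}.
\]
By Proposition~\ref{key}(ii),
\begin{equation}\label{block}
\|D_m\|_{\hir}\le C\sqrt{(\log x)/y}\le C2^{-m}.
\end{equation}
The blocks $D_m$ are supported in the disjoint intervals $(N_m,N_m^2]$. Let $D=\sum_mD_m=\sum a_nn^{-s}$.

By \eqref{block} and the contraction principle, each finite segment of $D$ beyond $N_m$ has $\hir$-norm at most $2C\,2^{-m}$. So $\sum\varepsilon_na_nz^{\alpha(n)}$, as a Rademacher series in the space of continuous $E$-valued functions on $\T^{\mathbb N}$, converges in $L_1$ and hence almost surely. By \eqref{bohr}, for these signs $D^\varepsilon$ also converges uniformly on $[\re s>0]$. Thus it converges in every $\hp$.

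On the other hand, for $0\le\sigma<\sigma_0$ the $m$th block contributes to $\sum\|a_n\|n^{-\sigma}$ at least
\[
y^{-1}N^{1-\beta}x^{-\sigma}=N^{\sigma_0-\sigma-(2+\sigma)/m}.
\]
This is at least $1$ for all large $m$. Hence $\sigma_a(D)\ge\sigma_0$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Fixing one good sequence of signs in (b) also gives the lower estimate for the deterministic strip of \cite{DGMP}.

\section{Sharp estimates}\label{sharp}

In this section $E=\mathbb C$. Let $S_p^{\mathrm{rad}}(x)$ be the least constant such that
$\sum_{n\le x}|a_n|\le S_p^{\mathrm{rad}}(x)\,\|D\|_{\mathcal H_p^{\mathrm{rad}}}$
for all $D=\sum_{n\le x}a_nn^{-s}$. Write $L=\sqrt{\log x\log\log x}$. The following is \cite[Theorem~11]{CDS}.

\begin{theorem}\label{sidon}
As $x\to\infty$, we have $S_p^{\mathrm{rad}}(x)\asymp_p\sqrt x$ for $1\le p<\infty$, and
\[
S_\infty^{\mathrm{rad}}(x)=\sqrt x\;e^{-(1/\sqrt2+o(1))L}.
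\]
\end{theorem}

In \cite{CDS} the upper estimate for $p=\infty$ is inherited from the hypercontractive Bohnenblust--Hille inequality \cite{DFOOS}. With random signs it is enough to choose the variables one at a time. We group the terms by their largest prime factor, as Lifshits and Weber do in \cite{LW}. A deterministic inequality of the following shape, with a constant exponential in the degree, appears in \cite{BDFMS}.

\begin{lemma}\label{greedy}
Let $D=\sum_{n\le x}a_nn^{-s}$, let $A_j$ be the set of $n\le x$ with largest prime factor $p_j$, and put $b_j=(\sum_{n\in A_j}|a_n|^2)^{1/2}$. Then $\sum_jb_j\le24\,\|D\|_{\mathcal H_\infty^{\mathrm{rad}}}$.
\end{lemma}

\begin{proof}
The polynomial $Q_j(z)=\sum_{n\in A_j}\varepsilon_na_nz^{\alpha(n)}$ depends only on $z_1,\dots,z_j$. For $j=1,\dots,\pi(x)$ in turn, choose $\zeta_j\in\T$ to maximize
\[
g_j(w)=\re Q_j(\zeta_1,\dots,\zeta_{j-1},w),
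\]
as a function of the finitely many signs indexed by $A_1\cup\dots\cup A_j$.

Suppose $b_j>0$, and let $\Ex_j$ be the average over the signs indexed by $A_j$, all others being fixed. We have $g_j(w)=\sum_{n\in A_j}\varepsilon_n\re(c_nw^{d_n})$ with fixed $c_n$, where $|c_n|=|a_n|$ and $d_n\ge1$. So $V(w)=\Ex_j\,g_j(w)^2$ satisfies $V\le b_j^2$ and $\int_\T V=b_j^2/2$. By \eqref{kahane}, $\Ex_j|g_j(w)|\ge\sqrt{V(w)}/6\ge V(w)/(6b_j)$. Since $\int_\T g_j=0$,
\[
\Ex_j\,g_j(\zeta_j)\ge\Ex_j\int_\T(g_j)_+=\frac12\int_\T\Ex_j|g_j|\ge\frac{b_j}{24}.
\]
By \eqref{bohr}, $\|D\|_{\mathcal H_\infty^{\mathrm{rad}}}\ge\Ex\re\big(\varepsilon_1a_1+\sum_jQ_j(\zeta)\big)\ge\frac1{24}\sum_jb_j$.
\end{proof}

Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$. We use Mertens' bound $\sum_{p_j\le x}1/p_j=O(\log\log x)$, and the estimate of \cite{CEP}
\begin{equation}\label{cep}
\Psi(x,y)=x\,u^{-(1+o(1))u},\qquad u=\frac{\log x}{\log y}\to\infty ,
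\end{equation}
which holds uniformly for $y\ge(\log x)^2$.

\begin{proof}[Proof of Theorem~\ref{sidon}]
Let $p<\infty$. Cauchy--Schwarz, \eqref{kahane} and Proposition~\ref{key}(i) give $S_p^{\mathrm{rad}}(x)\le12\sqrt x$. For an even $r\ge p$, Fubini's theorem and \eqref{kahane} give $\|\sum_{n\le x}n^{-s}\|_{\mathcal H_p^{\mathrm{rad}}}\le4\sqrt{rx}$, and the reverse estimate follows.

Let $p=\infty$. For the lower estimate we follow \cite{Br,CDS}. Take $y=e^{L/\sqrt2}$, so that $u\log u=(1/\sqrt2+o(1))L$. Apply Proposition~\ref{key}(ii) with $a_n=1$ for the $y$-smooth $n\le x$. Here $R\le\Psi(x,y)^{1/2}$, and so by \eqref{cep}
\[
S_\infty^{\mathrm{rad}}(x)\ge\frac1C\Big(\frac{\Psi(x,y)}{y\log x}\Big)^{1/2}=\sqrt x\;e^{-(1/\sqrt2+o(1))L}.
\]

For the upper estimate, note that $|A_j|=\Psi(x/p_j,p_j)$ and $|a_1|\le\|D\|_{\mathcal H_\infty^{\mathrm{rad}}}$. Cauchy--Schwarz on each $A_j$ and Lemma~\ref{greedy} give
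\begin{equation}\label{popular}
S_\infty^{\mathrm{rad}}(x)\le1+24\max_{2\le y\le x}\Psi(x/y,y)^{1/2}.
\end{equation}
We finish with Rankin's trick. Fix $0<\theta<1/2$ and put $\delta=\min\{1/4,\ \theta\log\log x/\log y\}$, so that $y^\delta\le(\log x)^\theta$. Uniformly in $2\le y\le x$,
\[
\Psi(x/y,y)\le(x/y)^{1-\delta}\prod_{p_j\le y}\big(1-p_j^{\delta-1}\big)^{-1}
\le x\,e^{-\log y-\delta\log x+o(L)},
\]
because the logarithm of the product is $O((\log x)^\theta\log\log x)=o(L)$. Moreover, $\log y+\delta\log x\ge2\sqrt\theta\,L$ for large $x$. This is clear if $\delta=1/4$, and otherwise it is the inequality of arithmetic and geometric means. Insert this in \eqref{popular} and let $\theta\to1/2$.
\end{proof}

\section{Appendix: On Kahane's inequality}

We recall the proof of \eqref{kahane} due to Bonami \cite{Bon} and Borell \cite{Bor}. Let $r\ge2$ be even and $\rho=r^{-1/2}$. Since
\[
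\binom r{2j}=\binom{r/2}j\frac{(r-1)(r-3)\cdots(r-2j+1)}{1\cdot3\cdots(2j-1)}\le r^j\binom{r/2}j ,
\]
the binomial theorem gives $\frac12\sum_\pm(a\pm\rho b)^r\le(a^2+b^2)^{r/2}$ for real $a,b$. Given $u,v$ in a normed space, define $a,b$ by $\|u\pm v\|=a\pm b$. By convexity $\|u\pm\rho v\|\le a\pm\rho b$, and so
\begin{equation}\label{twopoint}
\Big(\frac12\sum_\pm\|u\pm\rho v\|^r\Big)^{2/r}\le\frac12\sum_\pm\|u\pm v\|^2 .
\end{equation}

Let $W_N=\sum_{n\le N}\varepsilon_nv_n$ in a normed space $X$, and write $\|\cdot\|_r$ for the norm of $L_r(X)$. We claim that $\|u+\rho W_N\|_r\le\|u+W_N\|_2$ for all $u\in X$. This is trivial for $N=0$. Using \eqref{twopoint} in the space $L_r(X)$, and then the claim for $N-1$, we get
\[
\|u+\rho W_N\|_r^2\le\frac12\sum_\pm\|u\pm v_N+\rho W_{N-1}\|_r^2
\le\frac12\sum_\pm\|u\pm v_N+W_{N-1}\|_2^2=\|u+W_N\|_2^2 .
\]
For $u=0$ the claim reads $\|W_N\|_r\le\sqrt r\,\|W_N\|_2$. By H\"older's inequality and the case $r=4$,
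\[
\|W_N\|_2^3\le\|W_N\|_1\|W_N\|_4^2\le4\|W_N\|_1\|W_N\|_2^2 .
\]
Hence $\|W_N\|_2\le4\|W_N\|_1$, and \eqref{kahane} follows.

\end{document}
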